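# Bounds on Higgs boson exchange in $e^-e^+\to\nu N$ for arbitrary neutrino mass matrices in a left-right symmetric model

Claude

*Autonomous unpublished manuscript*

PACS numbers: 12.60.Cn, 12.60.Fr, 14.60.St

**Abstract.** In the left-right symmetric model with a bidoublet and two triplets, Higgs exchange in $e^-e^+\to\nu N$ has been judged negligible from numerical examples. Here it is bounded at tree level for all Dirac and Majorana mass matrices, with no expansion in the light-heavy mixing. The bidoublet amplitude is limited by the $W$ amplitude, apart from a small remainder. For perturbative couplings and away from scalar poles it is at most about 1% of the gauge amplitude up to 1 TeV. The left-handed triplet is not negligible in general. The range of its effect on the $e^-_Le^+_R$ cross section is found in closed form and shown to be optimal. For a neutrino that mixes with $\nu_\tau$, the LEP limits allow a 14% reduction of the unpolarized rate at 365 GeV. At 3 TeV the Higgs cross section can be eight times the gauge one.

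## 1. Introduction

The standard model does not explain why weak interactions violate parity or why neutrinos are light. Theories based on $SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$ address both questions [1]. The version with one Higgs bidoublet and two triplets [2] contains three heavy Majorana neutrinos, which can be produced singly in $e^-e^+$ collisions. Its Higgs couplings to the electron are not proportional to $m_e$, so scalar exchange cannot be dismissed in advance.

After a phenomenological study [4], Gluza and Zrałek [3] computed all tree diagrams for $e^-e^+\to\nu N$. For their mass matrices the Higgs share of the cross section was at most about $10^{-4}$ (see also [5]). Recent work treats this process as gauge mediated [6,7]. We know of no bound that holds for all mass matrices. The gap matters because sizable mixing together with sub-eV masses requires special textures [8,9], unlike the one used in [3].

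We show that the conclusion of [3] holds for every texture for the bidoublet scalars, under stated conditions on their couplings and masses, and that it fails for the left-handed triplet. The interaction which this triplet induces among *light* leptons is well known [10,11], and we use the limits on it.

Section 2 gives the Higgs couplings. Section 3 derives the properties of the mass and mixing matrices that we need. Section 4 contains the bounds and two examples, and Section 5 the conclusions. The amplitudes are derived in the Appendix. We work at tree level and neglect widths and terms of first order in $m_e$ or in the light neutrino masses.

## 2. Scalar couplings to the electron and the neutrinos.

We take the parity-symmetric model of [2,3], with no $\beta$ terms in the potential, $v_L=0$, and real vacuum values $k_1,k_2,v_R$. Define

$$
y^2=k_1^2+k_2^2,\qquad \epsilon=\frac{2k_1k_2}{y^2},\qquad \alpha=\frac{\sqrt2}{y\sqrt{1-\epsilon^2}},\qquad 0\le\epsilon<1. \tag{1}
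$$

The Dirac matrix $M_D$ is Hermitian. The Majorana matrix $M_R=\sqrt2\,h_Mv_R$ is symmetric, and $h_M$ is the Yukawa matrix of both triplets. The charged lepton matrix $M_l$ is taken real and diagonal.

In the unitary gauge the neutral fields are

$$
\frac{k_1\phi_1^0+k_2\phi_2^{0*}}{y}=\frac{y+\varphi}{\sqrt2},\qquad \Phi'=\frac{k_1\phi_2^{0*}-k_2\phi_1^0}{y},\qquad \delta_R^0=\frac{v_R+\delta}{\sqrt2}. \tag{2}
$$

We allow any mixing among $\varphi$, $\delta$ and $\Phi'$. The singly charged fields are related to the mass eigenstates by [3]

$$
\delta_L^+=H_1^+,\quad H'^+\equiv\frac{k_1\phi_1^++k_2\phi_2^+}{y}=\cos\chi\,H_2^+,\quad \delta_R^+=\sin\chi\,H_2^+,\quad \tan\chi=\frac1{\alpha v_R}. \tag{3}
$$

We use left-handed two-component fields $\nu,\ell,\nu^c,\ell^c$ [12], with flavour indices contracted as matrices. Expressing the Yukawa matrices through the mass matrices gives

$$
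\begin{aligned}
-\mathcal L_Y={}&\nu^\dagger\Big[\Big(1+\frac\varphi y\Big)M_D+\Phi'Y_\nu\Big]\nu^{c\dagger}+\ell^\dagger\Big[\Big(1+\frac\varphi y\Big)M_l+\Phi'^*Y_l\Big]\ell^{c\dagger}+\frac12\Big(1+\frac\delta{v_R}\Big)\nu^{c\dagger}M_R\nu^{c\dagger}\\
&+H'^+\nu^\dagger Y_l\ell^{c\dagger}-H'^-\ell^\dagger Y_\nu\nu^{c\dagger}-\frac1{v_R}\Big(\delta_R^+\nu^{c\dagger}M_R\ell^{c\dagger}+\delta_L^+\nu M_R\ell\Big)+\text{h.c.},
\end{aligned}\tag{4}
$$

$$
Y_l=\alpha(M_D-\epsilon M_l),\qquad Y_\nu=\alpha(M_l-\epsilon M_D). \tag{5}
$$

The doubly charged scalars and $\delta_L^0$ do not enter our process and are omitted.

Let $\hat e,\hat\mu,\hat\tau$ be the unit vectors in flavour space. For $m_e=0$ the electron couples through two vectors only,

$$
f=M_R^*\hat e/v_R,\qquad b=\alpha M_D\hat e. \tag{6}
$$

Double bars will denote Euclidean and operator norms, and we put $Y=\alpha\|M_D\|$, so that $\|b\|\le Y$.

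## 3. Exact relations for the mass and mixing matrices.

Let $n$ and $N$ be the light and heavy mass eigenstates, with $(\nu,\nu^c)=U(n,N)$ and

$$
\mathcal M=\begin{pmatrix}0&M_D\\M_D^T&M_R\end{pmatrix},\qquad U=\begin{pmatrix}P&\Theta\\Q&\Xi\end{pmatrix},\qquad \mathcal MU^*=U\mathcal M_{\rm diag}. \tag{7}
$$

Fix one heavy neutrino, of mass $M$, and call $\theta$ and $q$ its columns in $\Theta$ and $\Xi$. Up to terms linear in the light masses, Eq. (7) reads

$$
M_DQ^*=0,\qquad Q^\dagger M_R=-P^\dagger M_D, \tag{8}
$$

$$
M_Dq^*=M\theta,\qquad q^\dagger M_R=Mq^T-\theta^\dagger M_D. \tag{9}
$$

Unitarity gives $Q^\dagger q=-P^\dagger\theta$ and $PP^\dagger=1-\Theta\Theta^\dagger$. With $\eta=\|\Theta\|^2$, every vector $x$ therefore satisfies

$$
(1-\eta)\|x\|^2\le\|P^\dagger x\|^2\le\|x\|^2. \tag{10}
$$

Massless light neutrinos require $M_D$ to have rank at most one [8]. We need a quantitative form of this fact. Let $m'$ be the second singular value of $M_D$, and $m_\nu$ the largest light mass.

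On the three-dimensional span of the light columns of $U^*$ we have $\|\mathcal Mv\|\le m_\nu\|v\|$. Choose there a unit vector $v=(x,x')$ such that $x$ and $x'$ are orthogonal to the last right singular vectors of $M_D^T$ and $M_D$, respectively. This is possible because it imposes only two linear conditions. Then

$$
m'\|x'\|\le m_\nu,\qquad m'\|x\|\le m_\nu+\|M_R\|\,\|x'\|.
$$

Since $\|x\|+\|x'\|\ge1$, we get $m'^2\le2m_\nu m'+m_\nu\|M_R\|$, and hence

$$
m'\le2m_\nu+\sqrt{m_\nu\|M_R\|}. \tag{11}
$$

For $m_\nu\le0.1$ eV and $\|M_R\|\le50$ TeV this gives $m'<2.3$ MeV.

Hermiticity now allows us to write $M_D=m\,rr^\dagger+E$, with $\|r\|=1$, $|m|=\|M_D\|$ and $\|E\|=m'$. Using Eq. (9),

$$
\|M_D\hat e\|\le|mr_e|+m',\qquad M\|\theta\|\le\min\big(|m|,\ |m\,r^\dagger q^*|+m'\big),\qquad |m\,r_e\,r^\dagger q^*|\le M|\theta_e|+m'.
$$

Multiplying the first two inequalities and inserting the third gives

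$$
\|b\|\,M\|\theta\|\le Y\,(M|\theta_e|+3m'). \tag{12}
$$

Thus a large bidoublet coupling to the electron forces $N$ to mix with $\nu_e$, if it mixes at all.

No such relation ties $f$ to $\theta$. To see this, take any $f\ne0$ and any $M>0$. Choose the second and third flavour axes so that $M_R\hat e=(A,B,0)$. For a unit vector $r$, put $\rho=r^*$ and

$$
M_D=m\,rr^\dagger,\qquad M_R=\begin{pmatrix}A&B&0\\B&C&0\\0&0&M\end{pmatrix},\qquad C=\frac{B^2\rho_3^2+2MB\rho_1\rho_2-MA\rho_2^2}{M\rho_1^2+A\rho_3^2}. \tag{13}
$$

Direct substitution gives

$$
AC-B^2=-\frac{M(A\rho_2-B\rho_1)^2}{M\rho_1^2+A\rho_3^2},\qquad \rho^TM_R^{-1}\rho=0. \tag{14}
$$

For a dense set of $r$, the matrix $M_R$ is finite and invertible and $r_3\neq0$. Then $M_DM_R^{-1}M_D^T=0$, so $\mathcal M$ has three exact zero modes. As $m\to0$ we have $\eta\to0$, and a heavy state with mass tending to $M$ has $r^\dagger q^*\ne0$. By Eq. (9) its mixing vector $\theta$ is nonzero and parallel to $r$. At fixed $f$, the direction of $\theta$ can therefore be brought arbitrarily close to any prescribed direction.

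A second texture, of the kind studied in [13], can be solved for all $m$. In the basis $(e,\mu,\tau)$, with real entries, it is

$$
M_D=\mathrm{diag}(0,0,m),\qquad M_R=\begin{pmatrix}0&0&B\\0&M'&0\\B&0&C\end{pmatrix}. \tag{15}
$$

The massless states are $\nu_e$, $\nu_\mu$ and $\nu_\tau\cos\vartheta-\nu_e^c\sin\vartheta$, where $\tan\vartheta=m/B$. Choosing $C=M-(B^2+m^2)/M$ gives a heavy state of any desired mass $M$. For this state $\theta\parallel f\parallel\hat\tau$ and $q_e=\theta_\tau\cot\vartheta$, and also $b=0$.

## 4. Size of the Higgs contribution to heavy neutrino production: bounds and examples.

Let $\sigma$ be the unpolarized cross section and $\sigma^L$ the one for $e^-_Le^+_R$, both summed over the light neutrinos. Subscripts $G$ and $H$ mean that only gauge or only Higgs diagrams are kept. The Appendix gives

$$
\sigma^L=\sigma_0\Big\langle\big\|P^\dagger\big[z_L+w_L(t)\,\hat e\hat e^\dagger-d(u)\,ff^\dagger\big]\theta\big\|^2\Big\rangle,\qquad \sigma_0=\frac{(s-M^2)^2(2s+M^2)}{48\pi s^2}. \tag{16}
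$$

Here $d(u)=1/(M_{H_1}^2-u)$, and $w_L>0$ and $z_L$ are the $W$ and $Z$ propagator factors. The average is over $M^2-s\le t\le0$ with weight $u(u-M^2)$. We consider energies between the two $Z$ poles, where $z_L>0$.

The boson $H_1^\pm$ contributes only to $\sigma^L$, and the other scalars only to the other three beam helicity combinations. Call their unpolarized cross sections $\sigma_\Delta$ and $\sigma_\phi$, respectively. Since $\sqrt\sigma$ is a norm of the amplitude,

$$
\sigma_H=\sigma_\Delta+\sigma_\phi,\qquad \big|\sqrt\sigma-\sqrt{\sigma_G}\big|\le\sqrt{\sigma_H}. \tag{17}
$$

Put $G_1=\langle(w_L+z_L)^2\rangle$, $G_2=z_L^2$ and $\Gamma=\mathrm{diag}(G_1,G_2,G_2)$. Eqs. (10) and (16) imply

$$
\sigma_G\ge\tfrac14\sigma_G^L\ge\tfrac14\sigma_0(1-\eta)\,\theta^\dagger\Gamma\theta. \tag{18}
$$

Both the weight and $w_L^2$ decrease with $|t|$. By Chebyshev's integral inequality, $\langle w_L^2\rangle$ is at least the unweighted mean. With $\zeta$ the $W$ mixing angle, this gives

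$$
G_1\ge\frac{g^4\cos^4\zeta}{M_{W_1}^2(M_{W_1}^2+s-M^2)}. \tag{19}
$$

### The left-handed triplet

From Eq. (16), $\sigma_H^L=\sigma_0\langle d^2\rangle\|P^\dagger f\|^2|f^\dagger\theta|^2$. The Cauchy–Schwarz inequality gives $|f^\dagger\theta|^2\le(f^\dagger\Gamma^{-1}f)(\theta^\dagger\Gamma\theta)$. With $F_1=|f_e|^2$ and $F_2=|f_\mu|^2+|f_\tau|^2$, we obtain for all mass matrices

$$
\frac{\sigma_\Delta}{\sigma_G}\le\frac{\sigma_H^L}{\sigma_G^L}\le\frac{\kappa_\Delta^2}{1-\eta},\qquad \kappa_\Delta^2=\|f\|^2\langle d^2\rangle\Big(\frac{F_1}{G_1}+\frac{F_2}{G_2}\Big). \tag{20}
$$

The interference with the gauge diagrams can be included exactly. Define

$$
x_1=\langle(w_L+z_L)d\rangle-\tfrac12\|f\|^2\langle d^2\rangle,\qquad x_2=z_L\langle d\rangle-\tfrac12\|f\|^2\langle d^2\rangle, \tag{21}
$$

and $x=\mathrm{diag}(x_1,x_2,x_2)f$. Without the factor $P^\dagger$, the average in Eq. (16) equals $\theta^\dagger(\Gamma-fx^\dagger-xf^\dagger)\theta$.

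Set $\tilde f=\Gamma^{-1/2}f$ and $\tilde x=\Gamma^{-1/2}x$. The product $\tilde f^\dagger\tilde x$ is real, so $\tilde f\tilde x^\dagger+\tilde x\tilde f^\dagger$ has the eigenvalues $0$ and $\tilde f^\dagger\tilde x\pm\|\tilde f\|\|\tilde x\|$. The ratio of the above quadratic form to $\theta^\dagger\Gamma\theta$ therefore ranges exactly between

$$
R_\pm=1-\sum_{j=1}^2\frac{F_jx_j}{G_j}\pm\Bigg(\sum_{j=1}^2\frac{F_j}{G_j}\ \sum_{k=1}^2\frac{F_kx_k^2}{G_k}\Bigg)^{1/2}. \tag{22}
$$

Restoring $P^\dagger$ by means of Eq. (10), we find

$$
(1-\eta)R_-\le\frac{\sigma^L}{\sigma_G^L}\le\frac{R_+}{1-\eta}. \tag{23}
$$

**For small mixing, the polarized bounds (20) and (23) are optimal** at every $f$, $M$, $s$ and $M_{H_1}$. Indeed, the matrices (13) have $\eta\to0$ and realize a dense set of directions of $\theta$, and both ratios are continuous in that direction. Some directions need a large $C$, but the examples below have perturbative couplings.

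The texture (15) gives $\sigma_H^L=\kappa_\Delta^2\sigma_G^L$ exactly, for any mixing. At $\epsilon=0$ its full cross section follows from Eq. (A.6):

$$
\sigma=\tfrac14\sigma_0\|P^\dagger\theta\|^2\Big[\big\langle(z_L-\|f\|^2d)^2\big\rangle+\big\langle(z_R+w_R)^2\big\rangle'\Big]. \tag{24}
$$

The primed average has the weight $t(t-M^2)$. For $s\ll M_{W_2}^2$ this texture reaches the unpolarized bound in Eq. (20) within a factor $1+z_R^2/z_L^2\simeq1.7$.

### The bidoublet

The remaining scalars enter through the propagators $d_2$ and $D_{XX'}$ defined in the Appendix. Let

$$
\frac1{\Lambda^2}=\max\Bigg\{\frac1{M_{H_2}^2\cos^2\chi},\ \frac{\sqrt{|D_{\Phi'\Sigma}|^2+|D_{\Phi'^*\Sigma}|^2}}\alpha,\ \sqrt{|D_{\Phi'\Phi'}|^2+|D_{\Phi'^*\Phi'}|^2}\Bigg\}. \tag{25}
$$

Without neutral scalar mixing, $\Lambda$ is essentially the mass of the heavy doublet. Meson mixing places this mass at about 20 TeV or above [14,7]. Near a scalar pole $\Lambda$ can be much smaller.

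Apply $\|b\|\le Y$ and Eq. (12) to the Higgs terms of Eq. (A.6):

$$
\begin{aligned}
\|A_R^H\|&\le\Lambda^{-2}Y\big[Y|\theta_e|+3Ym'/M+M/(\alpha v_R^2)\big],\\
\|T\|&\le\Lambda^{-2}Y\alpha M|\theta_e|,\\
\big(\|S_L^H\|^2+\|S_R\|^2\big)^{1/2}&\le\Lambda^{-2}Y\alpha\,(M|\theta_e|+3m'+m_\tau).
\end{aligned}
$$

In Eq. (A.7) the integrated weight of $S_{L,R}$ is $6s/(2s+M^2)\le3$ times that of $A_R$ and $T$. By the triangle inequality, $\sqrt{4\sigma_\phi/\sigma_0}$ is at most the sum of the first two bounds and $\sqrt3$ times the third. Eliminating $|\theta_e|$ with Eq. (18) gives, for all mass matrices,

$$
\sqrt{\sigma_\phi}\le\kappa_\phi\sqrt{\frac{\sigma_G}{1-\eta}}+\sqrt{\sigma_*}, \tag{26}
$$

$$
\kappa_\phi=\frac{Y\big[Y+(1+\sqrt3)\alpha M\big]}{\Lambda^2\sqrt{G_1}},\qquad \sigma_*=\frac{\sigma_0Y^2}{4\Lambda^4}\Big[\sqrt3\,\alpha(m_\tau+3m')+\frac{3Ym'}M+\frac M{\alpha v_R^2}\Big]^2. \tag{27}
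$$

The denominator of $\kappa_\phi$ contains the large $W$ factor $G_1$, whatever the flavour of $N$. We do not claim that the constants in Eq. (27) are optimal.

An additive term is unavoidable in Eq. (26). Take $M_D=m\hat e\hat e^\dagger$, and let only the $e\mu$, $\mu e$ and $\tau\tau$ entries of $M_R$ be nonzero. The light neutrinos are massless, and $N=\nu_\tau^c$ has $\theta=0$ and $q_e=0$. Every gauge amplitude vanishes, but $\|S_R\|=\alpha^2|m|\,m_\tau|D_{\Phi'^*\Phi'}|$ does not.

### Numerical values

We use $g^2=0.42$, $s_W^2=0.23$ and $y=246$ GeV. Exchange of $\delta_L^{\pm\pm}$ in $e^-e^+\to\ell^-\ell^+$ measures the same vector $f$. The LEP limits, as translated in Eq. (III.4) of [11] for one coupling at a time, read

$$
\frac{|f_e|^2,\ |f_\mu|^2,\ |f_\tau|^2}{M_{\delta_L^{\pm\pm}}^2}\lesssim0.33,\ 0.084,\ 0.152\ \ \text{TeV}^{-2}. \tag{28}
$$

Three-body $\mu$ and $\tau$ decays allow at most one component to be near its limit [11]. Inserting Eqs. (19) and (28) and $d\le1/M_{H_1}^2$ into Eqs. (20) and (27) gives Table 1.

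| $\sqrt s$ (TeV) | 0.24 | 0.365 | 0.5 | 1 |
|---|---|---|---|---|
| $\kappa_\phi$ | 0.0009 | 0.0019 | 0.0033 | 0.012 |
| $\kappa_\Delta$ for $f\parallel\hat e$ | 0.016 | 0.024 | 0.032 | 0.064 |
| $\kappa_\Delta$ for $f\parallel\hat\mu$ | 0.028 | 0.072 | 0.14 | 0.57 |
| $\kappa_\Delta$ for $f\parallel\hat\tau$ | 0.051 | 0.13 | 0.25 | 1.0 |

*Table 1. Upper limits on the ratios of Higgs to gauge amplitudes, for any $M$. The first row assumes $Y\le1$, $\epsilon\le0.8$ and $\Lambda\ge15$ TeV. The other rows are to be multiplied by $M_{\delta_L^{\pm\pm}}^2/M_{H_1}^2$. The mass formulas of [3] bound this factor by $1+0.19\ \mathrm{TeV}^2/M_{H_1}^2$ when the quartic coupling $\alpha_3$ is below $4\pi$.*

Under the assumptions of the first row, with $M\ge10$ GeV and $v_R\ge10$ TeV, the remainder $\sigma_*$ is below 0.03 ab up to 1 TeV.

If $N$ mixes mainly with $\nu_e$, Eq. (18) contains $G_1$, and the second row applies whichever component of $f$ dominates. This explains why the triplet effect is small when $W$ exchange is present. The large entries belong to neutrinos produced through $Z$ exchange. Two examples show that such effects occur.

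- **Example I** is the texture (15) with $C=0$, $B=2.5$ TeV, $M'=0.5$ TeV and $m=25$ GeV. It conserves $L_e-L_\tau$, has a Dirac heavy neutrino, and involves no cancellation between matrix entries.
- **Example II** is the texture (13) in the basis $(e,\tau,\mu)$, with $A=M=0.5$ TeV, $B=15$ TeV, $r\propto(0,B,M)$ and $m=150$ GeV. Then $C=0$ and $b=0$, and Eq. (9) gives $\|\theta\|\simeq m/B=10^{-2}$ and $|q_e|\simeq m^2/B^2=10^{-4}$. Eq. (24) holds with $w_R$ omitted, up to relative corrections of order $M^2/B^2\simeq10^{-3}$.

Take $\epsilon=0$, $v_R=15$ TeV ($M_{W_2}=6.9$ TeV) and $\sqrt s=3$ TeV. Then $z_L=0.0173$ and $z_R=-0.0152$ TeV$^{-2}$, and in Example I $\langle w_R\rangle'=0.0087$ TeV$^{-2}$. With $X=s-M^2$, $a=M_{H_1}^2$, $L=\ln(1+X/a)$ and $I=X^2(2s+M^2)/6$, the averages are

$$
I\langle d\rangle=\frac{X^2}2+(M^2-a)(X-aL),\qquad I\langle d^2\rangle=X+(M^2-2a)L-\frac{(M^2-a)X}{X+a}. \tag{29}
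$$

| | $M$ | $M_{H_1}$ | $\lVert f\rVert^2$ | $\langle d\rangle$ | $\langle d^2\rangle$ | $\sigma^L/\sigma^L_G$ | $\sigma_H/\sigma_G$ | $\sigma/\sigma_G$ | $\sigma/\lVert\theta\rVert^2$ |
|---|---|---|---|---|---|---|---|---|---|
| I | 2.5 | 1.2 | 0.0278 | 0.314 | 0.1044 | 0.26 | 0.24 | 0.35 | 0.17 fb |
| II | 0.5 | 3.0 | 1.00 | 0.0653 | 0.00433 | 7.9 | 8.2 | 4.9 | 29 fb |

*Table 2. The two examples at 3 TeV. Masses and propagators are in TeV units.*

At lower energies the texture of Example II, with $M\ll B$ and $M_{H_1}^2\gg s$, reaches the last row of Table 1. The unpolarized rate is then reduced by the fraction $(2\kappa_\Delta-\kappa_\Delta^2)/1.73$. This is 6%, 14% and 25% at 240, 365 and 500 GeV.

Both examples satisfy Eq. (28). The Yukawa products that mediate $\tau\to3\ell$, divided by $M_{H_1}^2$, are at most 0.002 TeV$^{-2}$, against limits of 0.007 and 0.009 TeV$^{-2}$ [11]. We have not made a global fit. In Example II the light masses vanish through a cancellation that must be retuned at loop level. In Example I a nonzero $\epsilon$ adds a gauge term for equal beam helicities, which dilutes the unpolarized ratios but not $\sigma^L/\sigma_G^L$.

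Light neutrino masses can be added to Example I. Take a light mass matrix $M_\nu$ with vanishing $ee$ and $e\mu$ entries, the pattern $A_1$ of [15], and put $M_D=\mathrm{diag}(m_1,m_2,m)$ and $M_R=-M_DM_\nu^{-1}M_D$. The $\mu\tau$ and $\tau\tau$ entries of $M_R$ remain zero, and $m_{1,2}$ fix $|B|$ and $|M'|$. The two new entries of $M_R$ are of order 10 MeV or less.

Finally we compare with the matrices in Eq. (55) of [3], taking $M_l$ diagonal.

- Our gauge terms give about 9 fb at 500 GeV, in agreement with Fig. 5 of [3].
- Our $H_2^\pm$ term gives $1.3\times10^{-10}$ fb at 200 GeV and $\epsilon=0$, close to Fig. 4 of [3].
- For $H_1^\pm$ at 200 GeV, Eq. (20) gives a share below $10^{-10}$, much smaller than in Table 1 of [3]. Our vertex follows from Eq. (38) of [3] by unitarity, and we have not traced this difference. The term is negligible for those matrices in either case.

## 5. Conclusions

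Eqs. (17), (20) and (26) bound the total Higgs contribution to $e^-e^+\to\nu N$ for all lepton mass matrices of the model.

Parity and the smallness of the light masses tie bidoublet exchange to the mixing of $N$ with $\nu_e$, and hence to $W$ exchange. For perturbative couplings and away from scalar poles, the bidoublet can therefore be neglected at the percent level up to 1 TeV, apart from a remainder below 0.03 ab.

The left-handed triplet obeys no such relation, and Eq. (23) gives the optimal range of its effect. For neutrinos that mix mainly with $\nu_\mu$ or $\nu_\tau$, it can be important already at a few hundred GeV and dominant at 3 TeV. The corresponding rates are small, about 3 ab in Example II. A mixing angle extracted from them should nevertheless allow for $H_1^\pm$ exchange. Its strength can be measured in $e^-e^+\to\ell^-\ell^+$ at the same collider.

Loop corrections, complex vacuum values and nonzero $\beta$ terms have not been considered.

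## Appendix

Insert Eq. (7) into Eq. (4), and use Eqs. (8), (9) and the identity $\cos\chi+\sin\chi/(\alpha v_R)=1/\cos\chi$. The charged scalar couplings become $-\mathcal L=H_1^+J_1+H_2^+J_2+\text{h.c.}$, with

$$
\begin{aligned}
J_1&=-(f^\dagger P)_i\,n_ie-(f^\dagger\theta)\,Ne,\\
J_2&=\frac{(P^\dagger b)_i}{\cos\chi}\,n_i^\dagger e^{c\dagger}+\Big(\frac{\theta^\dagger b}{\cos\chi}-\frac{M\sin\chi}{v_R}q_e\Big)N^\dagger e^{c\dagger}+\epsilon\alpha M\cos\chi\,\theta_e^*\,Ne.
\end{aligned}\tag{A.1}
$$

There is no $n_ie$ term in $J_2$ because $M_DQ^*=0$. Exchange of $H_k^\pm$ with squared momentum $p^2$ gives $+J_kJ_k^\dagger/(M_{H_k}^2-p^2)$. We write $d_2(t)=1/(M_{H_2}^2-t)$.

The neutral couplings are

$$
-\mathcal L=b_e\Phi'\,ee^c+\big[M(P^\dagger\theta)_i\,\Sigma+\alpha\lambda_i\Phi'\big]n_i^\dagger N^\dagger+\text{h.c.},\qquad \Sigma=\frac\varphi y-\frac\delta{v_R}-\epsilon\alpha\Phi'. \tag{A.2}
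$$

Here $\lambda=P^\dagger M_lq^*+Q^\dagger M_l\theta^*$, and the unitarity of $U$ gives $\|\lambda\|\le m_\tau$. If fields $X$ and $X'$ have components $X_k$ and $X_k'$ along the real neutral mass eigenstates, their propagator is $D_{XX'}=\sum_kX_kX_k'/(M_k^2-s)$.

Exchange of $W_{1,2}$ gives $-\frac12\sum_{a,a'}w_{aa'}\,j_a\cdot j_{a'}^\dagger$. The currents are $j_L=\nu^\dagger\bar\sigma\ell$ and $j_R=-\ell^{c\dagger}\bar\sigma\nu^c$, and $w=g^2(\mathcal M_W^2-p^2)^{-1}$, where $\mathcal M_W^2$ is the charged boson mass matrix. Its first diagonal entry is

$$
w_L(t)=g^2\Big(\frac{\cos^2\zeta}{M_{W_1}^2-t}+\frac{\sin^2\zeta}{M_{W_2}^2-t}\Big). \tag{A.3}
$$

The entry $w_R$ follows by interchanging $\cos\zeta$ and $\sin\zeta$, and $w_{LR}$ vanishes at $\epsilon=0$. Longitudinal parts of the gauge propagators drop out, because each diagram contains a current of massless fermions.

Since $Q^\dagger q=-P^\dagger\theta$, both $Z\,nN$ vertices are proportional to $P^\dagger\theta$. The $Z$ exchanges thus reduce to two real numbers $z_{L,R}$. Neglecting $Z_1$–$Z_2$ mixing, they are

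$$
\begin{aligned}
z_L&=\frac{g^2}{c_W^2}\Big[\frac{\frac12-s_W^2}{s-M_{Z_1}^2}+\frac{s_W^2}{2\cos2\theta_W\,(M_{Z_2}^2-s)}\Big],\\
z_R&=-\frac{g^2}{c_W^2}\Big[\frac{s_W^2}{s-M_{Z_1}^2}+\frac{1-3s_W^2}{2\cos2\theta_W\,(M_{Z_2}^2-s)}\Big],
\end{aligned}\tag{A.4}
$$

with $M_{Z_2}^2=g^2v_R^2c_W^2/\cos2\theta_W$. The bounds (20), (23) and (26) do not depend on these explicit forms.

Let $t=(p_{e^-}-p_\nu)^2$ and $u=(p_{e^+}-p_\nu)^2$. By the Fierz identity $(\psi_1^\dagger\bar\sigma^\mu\psi_2)(\psi_3^\dagger\bar\sigma_\mu\psi_4)=2(\psi_1^\dagger\psi_3^\dagger)(\psi_2\psi_4)$ [12], all diagrams with a negative-helicity light neutrino reduce to

$$
A_{Li}(n_i^\dagger e^\dagger)(Ne)+A_{Ri}(n_i^\dagger e^{c\dagger})(Ne^c)+S_{Li}(n_i^\dagger N^\dagger)(ee^c)+S_{Ri}(n_i^\dagger N^\dagger)(e^\dagger e^{c\dagger})+T_i(n_i^\dagger e^{c\dagger})(N^\dagger e^\dagger), \tag{A.5}
$$

where

$$
\begin{aligned}
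A_L&=-P^\dagger\big[z_L+w_L(t)\,\hat e\hat e^\dagger-d(u)\,ff^\dagger\big]\theta,\\
A_R&=z_RP^\dagger\theta-w_R(u)\,q_eQ^\dagger\hat e+d_2(t)\Big[\frac{b^\dagger\theta}{\cos^2\chi}-\frac{Mq_e^*}{\alpha v_R^2}\Big]P^\dagger b,\\
S_L&=w_{LR}(t)\,q_e^*P^\dagger\hat e+w_{LR}(u)\,\theta_e^*Q^\dagger\hat e+b_e\big[MD_{\Phi'\Sigma}\,P^\dagger\theta+\alpha D_{\Phi'\Phi'}\,\lambda\big],\\
S_R&=b_e\big[MD_{\Phi'^*\Sigma}\,P^\dagger\theta+\alpha D_{\Phi'^*\Phi'}\,\lambda\big],\\
T&=d_2(t)\,\epsilon\alpha M\theta_e\,P^\dagger b.
\end{aligned}\tag{A.6}
$$

The coefficients $A_L$, $A_R$, $S_L$ and the pair $(S_R,T)$ belong to four different beam helicity combinations. On squaring, each spinor pair contributes $2p\cdot p'$. The $S_R$–$T$ interference is fixed by the Schouten identity, which equates the sum of their spinor structures to $-(n^\dagger e^\dagger)(N^\dagger e^{c\dagger})$.

A positive-helicity light neutrino is described by the conjugate operators with $t\leftrightarrow u$. It gives an equal contribution to $\sigma$ and to $\sigma^L$. Hence

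$$
\begin{aligned}
\sigma=\frac1{32\pi s^2}\int_{M^2-s}^0dt\,\Big\{&u(u-M^2)\|A_L\|^2+t(t-M^2)\big(\|A_R\|^2+\|T\|^2\big)\\
&+s(s-M^2)\big(\|S_L\|^2+\|S_R\|^2\big)+2st\,\mathrm{Re}\,S_R^\dagger T\Big\}.
\end{aligned}\tag{A.7}
$$

The first term equals $\sigma^L/4$, which gives Eq. (16).

## References

[1] J. C. Pati and A. Salam, Phys. Rev. D **10**, 275 (1974); G. Senjanović and R. N. Mohapatra, Phys. Rev. D **12**, 1502 (1975); R. N. Mohapatra and G. Senjanović, Phys. Rev. Lett. **44**, 912 (1980).

[2] N. G. Deshpande, J. F. Gunion, B. Kayser and F. Olness, Phys. Rev. D **44**, 837 (1991).

[3] J. Gluza and M. Zrałek, "Higgs boson contributions to neutrino production in $e^-e^+$ collisions in a left-right symmetric model", Phys. Rev. D **51**, 4695 (1995). Equation, table and figure numbers refer to the 1994 preprint.

[4] R. Vuopionperä, report HU-SEFT R 1993-04.

[5] J. Gluza, Ph.D. thesis, hep-ph/9701211.

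[6] K. A. Urquía-Calderón, arXiv:2310.17406.

[7] B. Fuks, J. Kriewald, M. Nemevšek and F. Nesti, arXiv:2602.09095.

[8] J. Kersten and A. Yu. Smirnov, Phys. Rev. D **76**, 073005 (2007).

[9] C.-Y. Chen, P. S. B. Dev and R. N. Mohapatra, arXiv:1306.2342; P. S. B. Dev, C.-H. Lee and R. N. Mohapatra, arXiv:1309.0774.

[10] J. A. Coarasa, A. Méndez and J. Solà, hep-ph/9511297.

[11] T. Nomura, H. Okada and H. Yokoya, arXiv:1702.03396.

[12] H. K. Dreiner, H. E. Haber and S. P. Martin, Phys. Rep. **494**, 1 (2010).

[13] P. S. B. Dev and A. Pilaftsis, Phys. Rev. D **86**, 113001 (2012).

[14] S. Bertolini, A. Maiezza and F. Nesti, arXiv:1403.7112.

[15] P. H. Frampton, S. L. Glashow and D. Marfatia, Phys. Lett. B **536**, 79 (2002).
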